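\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{propn}[tw]{Proposition}
\theoremstyle{definition}
\newtheorem{deft}[tw]{Definition}
\newtheorem{rem}[tw]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb{G}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Pol}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\alg}{\mathsf{A}}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\bn}{\mathbb{N}}
\newcommand{\ot}{\otimes}
\newcommand{\act}{\triangleright}
\newcommand{\sv}[2]{\langle #1\,;#2\rangle}

\begin{document}

\title{\bf Stable finiteness, quasidiagonality and unimodularity for discrete quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We prove that a discrete quantum group of subexponential growth has a stably finite $C^*$-algebra if and only if it is unimodular. More generally, consider a compact matrix quantum group whose maximal Kac subgroup is a classical group, the dual of an arbitrary discrete group, or of subexponential growth. We show that every representation of its Hopf $^*$-algebra in an exact stably finite $C^*$-algebra factors through that subgroup. For all these quantum groups quasidiagonality of the reduced $C^*$-algebra therefore forces both amenability and unimodularity of the dual, which is the necessity half of the quantum Rosenberg conjecture.
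\end{abstract}

\maketitle

The reduced $C^*$-algebra of a countable group is quasidiagonal precisely when the group is amenable. One implication is due to J.\,Rosenberg (\cite{HR}) and the other, long known as the Rosenberg conjecture, to A.\,Tikuisis, S.\,White and W.\,Winter (\cite{TWW}). The corresponding problem for discrete quantum groups was studied by Y.\,Arano and A.\,Skalski in \cite{AS}. They showed that quasidiagonality still implies amenability, and they proved the converse for a large class of \emph{unimodular} discrete quantum groups. They also observed that the converse fails for the dual of $SU_q(2)$, which is amenable and not unimodular. This leaves open whether $SU_q(2)$ is typical: does quasidiagonality, or even stable finiteness, force unimodularity?

What is known in general concerns traces. P.\,So\l tan showed that every tracial state on the algebra of a compact quantum group $\G$ factors through the maximal Kac subgroup, so that a separating family of traces, and in particular residual finite-dimensionality, forces $\G$ to be of Kac type (\cite{Sol}, see also \cite{CKS}). Quasidiagonality provides only one trace. When the dual of $\G$ is amenable this says nothing, since the counit is already a trace. As far as we know, in the amenable case the failure of quasidiagonality has so far been established only in examples, by finding a proper isometry in a concrete presentation of the algebra.

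In this paper we answer the question positively for a class of quantum groups which we call \emph{tame}. It contains every quantum group of subexponential growth, so in particular all those with the fusion rules and dimensions of a compact Lie group. It also contains every compact matrix quantum group whose maximal Kac subgroup is classical, cocommutative or of subexponential growth. For tame $\G$ we show that So\l tan's theorem remains true when algebras with a faithful trace are replaced by exact stably finite ones (Theorem \ref{main}). Hence an exact $C_r(\G)$ is stably finite if and only if $\G$ is of Kac type (Theorem \ref{finite}), and quasidiagonality of $C_r(\G)$ implies that the dual is amenable and unimodular (Theorem \ref{rosenberg}). We do not settle the question for all amenable discrete quantum groups; what remains is described in Remark \ref{open}.

The proof compresses a unitary representation to the spectral subspaces of its modular matrix. The compressions are unitary modulo the ideal of the Kac subgroup, and we show that their index has the same sign for every trace on that ideal. The use of a positive index as an obstruction to finiteness is classical (see \cite{Spi}). The sign can be read off from the orthogonality relations, but only when the defects of the compressions have finite trace. The main work is to prove this finiteness, which plays the role that the Berger--Shaw theorem (\cite{BS}) plays for hyponormal operators.

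The paper is organised as follows. After fixing some notation we collect in Section 1 the facts we need about compact quantum groups and about Cuntz comparison. Section 2 introduces tameness and gives examples. The summability theorem is proved in Section 3 and the main results are deduced from it in Section 4. Section 5 contains the application to quasidiagonality.

\section*{General notations}

All homomorphisms between unital algebras are unital. A unital $C^*$-algebra $\alg$ is \emph{stably finite} if no $M_n(\alg)$ contains a non-unitary isometry. Rectangular matrices over $\alg$ are regarded as elements of $\alg\ot\mathcal{K}$, where $\mathcal K$ denotes the compact operators. We write $|x|=(x^*x)^{1/2}$, and $c_+$ for the positive part of a selfadjoint $c$. By a \emph{trace} we mean a lower semicontinuous trace $\alg_+\to[0,\infty]$, extended to $\alg\ot \mathcal K$ by tensoring with the unnormalised trace. It need not be densely defined.

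\section{Compact quantum groups and Cuntz comparison - basic notations and facts}

\subsection*{Representations}
Our reference is \cite{NT}. For a compact quantum group $\G$ let $\Pol(\G)$ be its Hopf $^*$-algebra, with coproduct $\Delta$, antipode $S$ and Haar state $h$, and let $C_r(\G)\supset\Pol(\G)$ be its reduced $C^*$-algebra. The norm on $\Pol(\G)$ is always the universal $C^*$-norm. A \emph{representation} of $\G$ is a unitary matrix $U=(u_{ij})_{i,j=1}^m$ over $\Pol(\G)$ with $\Delta(u_{ij})=\sum_k u_{ik}\ot u_{kj}$. Its coefficients generate a Hopf $^*$-subalgebra $\Pol(\G_U)$, and $\G$ is a \emph{matrix} quantum group if $\G=\G_U$ for some $U$.

We always choose a basis in which the modular matrix of $U$ is diagonal, with entries $q_1,\ldots,q_m>0$. Then $((q_i/q_j)^{1/2}u_{ij}^*)_{i,j}$ is unitary as well, so that
\begin{equation}\label{unit}
\sum_k u_{ik}u_{jk}^*=\delta_{ij}=\sum_k u_{ki}^*u_{kj},
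\end{equation}
\begin{equation}\label{twunit}
\sum_k q_k^{-1}u_{ik}^*u_{jk}=\delta_{ij}q_i^{-1},\qquad \sum_k q_k u_{ki}u_{kj}^*=\delta_{ij}q_i .
\end{equation}
Moreover $S(u_{ij})=u_{ji}^*$ and $S^2(u_{ij})=(q_i/q_j)u_{ij}$. We call $u_{ij}$ a \emph{lower entry} if $q_i<q_j$ and an \emph{upper entry} if $q_i>q_j$.

The quantum group $\G$ is \emph{of Kac type} if $S^2=\mathrm{id}$. This is equivalent to $h$ being a trace, and to unimodularity of the discrete dual $\hat\G$. Amenability of $\hat\G$ is equivalent to coamenability of $\G$ (\cite{Tom}) and implies that $C_r(\G)$ is nuclear (\cite{BMT}).

\subsection*{The maximal Kac subgroup}
Let $\I_\G$ be the ideal of $\Pol(\G)$ generated by the range of $S^2-\mathrm{id}$. If $\G=\G_U$, then $\I_\G$ is generated by the lower and upper entries of $U$ and their adjoints, because $S^2$ is an algebra automorphism which rescales the generators. It is a Hopf $^*$-ideal, and $\Pol(\G)/\I_\G=\Pol(\K)$ for a compact quantum group $\K$ of Kac type, the \emph{maximal Kac subgroup} of $\G$ (\cite{Sol}, \cite{CKS}).

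Each irreducible representation $\sigma$ of $\K$ is contained in the restriction of a representation of $\G$. Hence a coefficient of $\sigma$ given by vectors $\xi,\eta$ has a preimage in $\Pol(\G)$ of norm at most $\|\xi\|\|\eta\|$.

\subsection*{The Cuntz semigroup}
Let $\Cu(\alg)$ be the Cuntz semigroup of $\alg$, and let $[c]$ denote the class of a positive $c\in\alg\ot\mathcal K$. We use freely the following rules (\cite{KR}, \cite{ERS}). We have $[c]=\sup_{\varepsilon>0}[(c-\varepsilon)_+]$, and $c\le c'$ implies $[c]\le[c']$. Further $[c+c']\le[c]+[c']$, with equality if $cc'=0$. Finally $[y^*cy]\le[c]$, and $[(x^*x-s)_+]=[(xx^*-s)_+]$ for $s\ge0$.

For $x\in\alg\ot\mathcal K$ and $s>0$ put
\[
\sv{x}{s}=[(|x|-s)_+]=[(x^*x-s^2)_+].
\]
This class decreases with $s$, and $\sv{x^*}{s}=\sv xs$. It obeys the usual inequalities for singular values.

\begin{lem}\label{sing}
Let $x,y\in\alg\ot\mathcal K$ and $s,t>0$.
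\begin{enumerate}
\item[(i)] If $x^*x\le y^*y$, then $\sv xs\le\sv ys$.
\item[(ii)] Both $\sv{x+y}{s+t}$ and $\sv{xy}{st}$ are at most $\sv xs+\sv yt$.
\item[(iii)] If $v,v'\in\alg\ot\mathcal K$ and $\|v\|\|v'\|\le t$, then $\sv{vxv'}{st}\le\sv xs$.
\end{enumerate}
\end{lem}

\begin{proof}
If $c$ is selfadjoint, $c'\ge 0$ and $c\le c'$, then $c_+^3\le c_+c'c_+$, so $[c_+]\le[c']$. With $c=x^*x-s^2$ and $c'=(y^*y-s^2)_+$ this gives (i).

If $\|x-x'\|\le s$, then $x^*x-(1+p^{-1})s^2\le(1+p)x'^*x'$ for every $p>0$. Letting $p\to\infty$ we obtain $\sv xs\le[|x'|]$. On the other hand let $x_s=xf(|x|)$, where $f(u)=(1-s/u)_+$. Then $\|x-x_s\|\le s$ and $[|x_s|]=\sv xs$. Now (ii) and (iii) follow on approximating $x+y$ by $x_s+y_t$, $xy$ by $x_sy+(x-x_s)y_t$, and $vxv'$ by $vx_sv'$.
\end{proof}

A trace $\tau$ defines an additive order preserving map $d_\tau:\Cu(\alg)\to[0,\infty]$ by $d_\tau([c])=\lim_n\tau(c^{1/n})$. Suppose that $d_\tau([(c-s)_+])<\infty$ for all $s>0$, as happens when $\tau(c)<\infty$. Then there is a Radon measure $\nu_c$ on $(0,\infty)$ such that
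\begin{equation}\label{measure}
\tau(g(c))=\int g\,d\nu_c,\qquad d_\tau([(c-s)_+])=\nu_c((s,\infty))
\end{equation}
for all $s>0$ and all continuous $g\ge0$ with $g(0)=0$.

We will need the following three known results.

\begin{propn}\label{known}
Let $\alg$ be a unital $C^*$-algebra.
\begin{enumerate}
\item[(i)] \textup{(\cite{OPR}, Proposition 2.1)} Let $x,y\in\Cu(\alg)$, with $x$ dominated by a finite multiple of $y$. Suppose that $f(x)<1$ for each additive order preserving $f:\Cu(\alg)\to[0,\infty]$ with $f(y)=1$. Then $(k+1)x\le ky$ for some $k\in\bn$.
\item[(ii)] \textup{(\cite{ERS}, Section 4; \cite{Haa}; \cite{BK}, Remark 2.29)} Let $\alg$ be exact and let $f:\Cu(\alg)\to[0,\infty]$ be additive and order preserving, with $f(0)=0$. Then there is a trace $\tau$ such that $d_\tau([c])=\sup_{\varepsilon>0}f([(c-\varepsilon)_+])$ for all $c$.
\item[(iii)] \textup{(\cite{KR}, Lemma 3.1)} If $n[1]+w\le n[1]$ for some $n\in\bn$ and some nonzero $w\in\Cu(\alg)$, then $\alg$ is not stably finite.
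\end{enumerate}
\end{propn}

\section{The notion of a tame quantum group}

For a representation $U$ of $\G$ let $b_n(U)$ be the dimension of the span of the coefficients of $U^{\ot n}$. Thus $b_n(U)=\sum_\sigma(\dim\sigma)^2$, the sum being over the inequivalent irreducible constituents of $U^{\ot n}$. We say that $\G$, or $\hat\G$, has \emph{subexponential growth} if $\limsup_n b_n(U)^{1/n}\le1$ for every $U$ (see \cite{BV}).

Such a $\G$ is coamenable. Indeed, let $\chi$ be the character of $U$ and let $m_\sigma$ be the multiplicity of $\sigma$ in $U^{\ot n}$. Then
\[
(\dim U)^{2n}\le b_n(U)\sum_\sigma m_\sigma^2= b_n(U)\,h((\chi^n)^*\chi^n).
\]
So $\chi$ has norm $\dim U$ in $C_r(\G)$, and Kesten's criterion (\cite{NT}, Section 2.7) applies.

Our arguments involve only the maximal Kac subgroup, and only matrix powers rather than tensor powers.

\begin{deft}
For a representation $Y$ of a compact quantum group $\K$ let $g_n(Y)$ be the dimension of the smallest subcoalgebra of $\Pol(\K)$ containing the entries of the matrix power $Y^n$. We say that $\K$ has \emph{subexponential powers} if $\limsup_n g_n(Y)^{1/n}\le1$ for every $Y$.

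A compact quantum group $\G$ is \emph{tame} if each of its representations is contained in a representation $U$ for which the maximal Kac subgroup of $\G_U$ has subexponential powers.
\end{deft}

The number $g_n(Y)$ depends only on the equivalence class of $Y$ and is subadditive for direct sums. It therefore suffices to test irreducible $Y$.

\begin{propn}\label{examples}
A compact quantum group $\G$ is tame in each of the following cases:
\begin{enumerate}
\item[(i)] $\G$ has subexponential growth;
\item[(ii)] $\G$ is a matrix quantum group whose maximal Kac subgroup has subexponential growth, is a classical compact group, or is the dual of a discrete group;
\item[(iii)] $\G=\G_U$ and the modular matrix of $U$ has simple spectrum.
\end{enumerate}
\end{propn}

\begin{proof}
The coefficients of $Y^{\ot n}$ span a subcoalgebra containing the entries of $Y^n$, so $g_n(Y)\le b_n(Y)$. For a classical group the coefficients commute, so $b_n(Y)$ grows polynomially. For a group dual an irreducible $Y$ is a group element and $g_n(Y)=1$. This proves (ii). Subexponential growth passes to Hopf $^*$-subalgebras and to quotients, which gives (i). In case (iii) the algebra $\Pol(\G)/\I_\G$ is generated by the images of the $u_{ii}$. These are group-like, so (ii) applies.
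\end{proof}

\section{Summability of the off-diagonal coefficients}

In this section $\G=\G_U$ is a matrix quantum group which is not of Kac type, and $m=\dim U$. We write $\I=\I_\G$, and we let $\pi:\Pol(\G)\to\Pol(\K)$ be the quotient map onto the maximal Kac subgroup. Let $r>1$ be the smallest ratio $q_i/q_j$ exceeding $1$.

We begin with two algebraic identities. The first one compares upper entries with lower ones.

\begin{lem}\label{balance}
For each $P\subset\{1,\ldots,m\}$,
\[
\sum_{i\in P,\,j\notin P}q_i\,u_{ij}u_{ij}^*=\sum_{i\notin P,\,j\in P}q_i\,u_{ij}u_{ij}^*.
\]
\end{lem}

\begin{proof}
Sum $q_iu_{ij}u_{ij}^*$ first over $i\in P$ and all $j$, and then over all $i$ and $j\in P$. By \eqref{unit} and \eqref{twunit} both sums equal $\sum_{i\in P}q_i$. It remains to cancel the terms with $i,j\in P$.
\end{proof}

The second identity lives in $N=\I/\I^2$, which is a $\Pol(\K)$-bimodule with an involution. The formula
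\[
x\act w=\sum x_{(1)}\,w\,S(x_{(2)}),\qquad x\in\Pol(\K),\ w\in N,
\]
makes $N$ a left $\Pol(\K)$-module. We let matrices over $\Pol(\K)$ act on columns over $N$ accordingly.

Fix two eigenvalues $\lambda<\mu$ of the modular matrix, and put $I=\{i:q_i=\lambda\}$ and $J=\{j:q_j=\mu\}$. For $i,k\in I$ and $j,l\in J$ write
\[
a_{ik}=\pi(u_{ik}),\quad d_{jl}=\pi(u_{jl}),\quad b_{il}=u_{il}+\I^2,\quad c_{jk}=u_{jk}+\I^2 .
\]
The matrices $(a_{ik})$ and $(d_{jl})$ are representations of $\K$. Since $\K$ is of Kac type, so is the matrix $Y$ with entries $Y_{ij,i'j'}=a_{ii'}d_{jj'}^*$. Define a column $w=(w_{ij})_{i\in I,j\in J}$ over $N$ by $w_{ij}=\sum_lb_{il}d_{jl}^*$. Unitarity of $(d_{jl})$ gives
\begin{equation}\label{bw}
b_{il}=\sum_{j\in J}w_{ij}d_{jl}.
\end{equation}
The next lemma is an instance of the familiar expression for the square of the antipode on the primitive elements of a biproduct (see \cite{Rad}). We verify it directly.

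\begin{lem}\label{twist}
For every $n\in\bn$ we have $w=(\lambda/\mu)^n\,Y^n\act w$.
\end{lem}

\begin{proof}
Let $i\in I$ and $j\in J$. In the relations \eqref{unit} and \eqref{twunit} for this pair of indices, the terms with $k\notin I\cup J$ belong to $\I^2$. So the first relation of each pair yields
\[
\sum_{k\in I}a_{ik}c_{jk}^*+w_{ij}=0,\qquad
\lambda^{-1}\sum_{k\in I}c_{jk}^*a_{ik}+\mu^{-1}\sum_{l\in J}d_{jl}^*b_{il}=0 .
\]
The first equation gives $c_{jk}^*=-\sum_{i'}a_{i'k}^*w_{i'j}$. Substituting this and \eqref{bw} into the second, we obtain
\[
\sum_{i',k}a_{i'k}^*\,w_{i'j}\,a_{ik}=\frac{\lambda}{\mu}\sum_{j',l}d_{jl}^*\,w_{ij'}\,d_{j'l}.
\]
As $S^2=\mathrm{id}$ on $\Pol(\K)$, we have $S(a_{ki}^*)=a_{ik}$ and $S(d_{lj'}^*)=d_{j'l}$. The last equation thus reads
\[
\sum_{i'}a_{i'i}^*\act w_{i'j}=\frac\lambda\mu\sum_{j'}d_{jj'}^*\act w_{ij'} .
\]
Act on both sides with $a_{pi}$, where $p\in I$, and sum over $i$. This gives $w=(\lambda/\mu)\,Y\act w$, and the lemma follows by iteration.
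\end{proof}

Now let $\alg$ be a unital $C^*$-algebra and let $\rho:\Pol(\G)\to\alg$ be a $^*$-homomorphism. We suppress $\rho$ from the notation and put
\[
e(s)=\sum_{z}\sv zs\in\Cu(\alg),\qquad s>0,
\]
where $z$ runs over the lower entries of $U$. Note that $e(s)=0$ for $s\ge1$.

\begin{lem}\label{ideal}
For each $v\in\I$ there is $C\in\bn$ such that $\sv v{Cs}\le Ce(s)$ for all $s>0$. For each $v\in\I^2$ there is $C\in\bn$ such that $\sv v{Cs^2}\le Ce(s)$ for all $s>0$.
\end{lem}

\begin{proof}
Let $u_{ij}$ be an upper entry and apply Lemma \ref{balance} to $P=\{k:q_k\ge q_i\}$. This gives $u_{ij}u_{ij}^*\le RR^*$, where $R$ is the row of all lower entries. The row $R$ is a sum of at most $m^2$ matrices with one entry each. So $\sv{u_{ij}}{m^2s}\le e(s)$ by Lemma \ref{sing}. The same bound is clear for lower entries, and it passes to adjoints. These elements generate $\I$, so both statements follow from Lemma \ref{sing} (ii) and (iii).
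\end{proof}

The following theorem is the main technical result of the paper. Its first part says that the lower entries cannot be small without being zero. Its second part says that their small singular values are square summable.

\begin{tw}\label{summable}
Suppose that $\K$ has subexponential powers. Then there exists $s_1\in(0,\frac12]$ with the following properties:
\begin{enumerate}
\item[(i)] for every $s>0$ the class $e(s)$ is dominated by a finite multiple of $e(s_1)$;
\item[(ii)] if $\tau$ is a trace on $\alg$ and $d_\tau(e(s_1))<\infty$, then $\tau(z^*z)<\infty$ for every lower entry $z$.
\end{enumerate}
\end{tw}

\begin{proof}
Let $g_n$ be the maximum of $g_n(Y)$ over the finitely many representations $Y$ attached above to pairs $\lambda<\mu$. Let $x$ be an entry of $Y^n$. The subcoalgebra it generates is the sum of the coefficient spaces of a finite set $F$ of irreducible representations of $\K$, with $\sum_{\sigma\in F}(\dim\sigma)^2\le g_n$. Write
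\[
x=\sum_{\sigma\in F}\sum_{k,l}x^\sigma_{kl}\,\sigma_{kl}.
\]
Since $Y^n$ is unitary, the orthogonality relations for $\K$ give
\[
\sum_{\sigma,k,l}\frac{|x^\sigma_{kl}|^2}{\dim\sigma}=h(x^*x)\le1 .
\]
For $w'\in N$ we have
\[
x\act w'=\sum_{\sigma\in F}\sum_{k,p}\sigma_{kp}\;w'\,\Big(\sum_l x^\sigma_{kl}\,\sigma_{lp}^*\Big).
\]
This sum has at most $g_n$ terms. In each of them the left factor has a preimage in $\Pol(\G)$ of norm at most $1$, and the right factor has one of norm at most $(\dim\sigma)^{1/2}\le g_n$.

Combine this with \eqref{bw}, Lemma \ref{twist} and the definition of $w$. We find that every lower entry $z$ can be written in $\Pol(\G)$ as
\begin{equation}\label{selfsim}
z=\sum_{p=1}^{m^4g_n}x_p\,z_p\,y_p+v,\qquad \|x_p\|\|y_p\|\le r^{-n}g_n,\quad v\in\I^2,
\end{equation}
where the $z_p$ are lower entries. Put
\[
M=m^6g_n,\qquad\kappa=2m^4g_n^2r^{-n}.
\]
Since $g_n$ grows subexponentially and $r>1$, we can fix $n$ so large that $M\kappa\le\frac12$. In particular $\kappa<1$.

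By Lemma \ref{sing}, $\sv{z-v}{\kappa s/2}\le m^4g_n\,e(s)$. By Lemma \ref{ideal} there is $C\in\bn$, which we may take to be the same for all $z$, such that $\sv v{Cs^{4/3}}\le Ce(s^{2/3})$. Choose $s_1\in(0,\frac12]$ with $Cs_1^{1/3}\le\kappa/2$. Adding the two estimates and summing over $z$ gives
\begin{equation}\label{recursion}
e(\kappa s)\le Me(s)+m^2C\,e(s^{2/3}),\qquad 0<s\le s_1 .
\end{equation}
As $s^{2/3}\ge s$, this implies $e(\kappa s)\le(M+m^2C)e(s)$ for $s\le s_1$. Hence $e(\kappa^js_1)$ is dominated by a finite multiple of $e(s_1)$ for every $j$, which proves (i).

Let $\tau$ be as in (ii) and put $\Phi(s)=s\,d_\tau(e(s))$. By (i), $\Phi$ is bounded on $[\delta,\infty)$ for each $\delta>0$. By \eqref{recursion},
\[
\Phi(\kappa s)\le M\kappa\,\Phi(s)+m^2C\kappa\,s^{1/3}\,\Phi(s^{2/3})\le\tfrac12\Phi(s)+\tfrac12\Phi(s^{2/3})
\]
for all $s$ up to some $s_2>0$. So the supremum of $\Phi$ over $[\kappa^js_2,\infty)$ does not depend on $j\ge1$, and $\Phi$ is bounded. Finally \eqref{measure} gives
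\[
\tau(z^*z)=\int_0^12s\,d_\tau(\sv zs)\,ds\le2\sup\Phi<\infty .\qedhere
\]
\end{proof}

\section{Main theorems}

We can now prove the extension of So\l tan's theorem announced in the introduction.

\begin{tw}\label{main}
Let $\G$ be a tame compact quantum group and let $\alg$ be a unital, exact, stably finite $C^*$-algebra. Then every $^*$-homomorphism $\rho:\Pol(\G)\to\alg$ vanishes on $\I_\G$. In other words, $\rho$ factors through the maximal Kac subgroup of $\G$.
\end{tw}

\begin{proof}
Every element of $\Pol(\G)$ lies in some $\Pol(\G_U)$ as in the definition of tameness. We may therefore assume that $\G=\G_U$, that $\G$ is not of Kac type, and that its maximal Kac subgroup has subexponential powers. We keep the notation of Section 3. Suppose that $\rho(\I)\ne0$. Then $e(s)\neq0$ for some $s$ by Lemma \ref{ideal}, and so $e(s_1)\ne0$ by Theorem \ref{summable} (i).

For each eigenvalue $t$ of the modular matrix other than the smallest, let $P_t=\{i:q_i\ge t\}$. Split $\rho(U)$ into blocks according to $P_t$ and its complement:
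\[
\rho(U)=\begin{pmatrix}\alpha_t&Z_t\\X_t&*\end{pmatrix}.
\]
Let $\alpha\in M_n(\alg)$, $X$ and $Z$ be the direct sums over $t$ of the matrices $\alpha_t$, $X_t$ and $Z_t$, and put
\[
a=1-\alpha^*\alpha=X^*X,\qquad b=1-\alpha\alpha^*=ZZ^*,\qquad\theta=s_1^2 .
\]
Every lower entry occurs in $X$, so
\begin{equation}\label{ea}
e(s_1)\le m^2\,[(a-\theta)_+].
\end{equation}
In particular $[(a-\theta)_+]\ne0$. The entries of $Z$ come from $\I$. Hence Lemmas \ref{sing} and \ref{ideal}, Theorem \ref{summable} (i) and \eqref{ea} show that for each $s>0$ the class $[(b-s)_+]$ is dominated by a finite multiple of $[(a-\theta)_+]$.

Choose an integer $K\ge2$ with $K(1-r^{-1})\theta>4$, and points
\[
\theta/2=t_0<t_1<\dots<t_{K+1}=\theta .
\]
Put
\[
x=\sum_{i=1}^K[(b-t_i)_+],\qquad y=\sum_{i=1}^K[(a-t_{i+1})_+].
\]
Then $y\ge[(a-\theta)_+]\neq0$, and $x$ is dominated by a finite multiple of $y$. We claim that
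\begin{equation}\label{compare}
(k+1)x\le ky\quad\text{for some }k\in\bn .
\end{equation}

Let $f:\Cu(\alg)\to[0,\infty]$ be additive and order preserving, with $f(y)=1$. By Proposition \ref{known} (i) it suffices to show that $f(x)<1$. Let $\tau$ be the trace given by Proposition \ref{known} (ii). Then
\begin{equation}\label{ftau}
d_\tau(y)\le1,\qquad f(x)\le\sum_{i=0}^{K-1}d_\tau([(b-t_i)_+]).
\end{equation}
By \eqref{ea} we have $d_\tau(e(s_1))<\infty$, so Theorem \ref{summable} (ii) gives $\tau(a)<\infty$.

Next we compare $\tau(a)$ with $\tau(b)$. We have $q_i\ge t$ for $i\in P_t$ and $q_i\le t/r$ for $i\notin P_t$. Lemma \ref{balance} therefore yields
\[
t\,\tau(Z_tZ_t^*)\le\sum_{i\in P_t,\,j\notin P_t}q_i\,\tau(u_{ij}u_{ij}^*)
=\sum_{i\notin P_t,\,j\in P_t}q_i\,\tau(u_{ij}u_{ij}^*)\le\frac tr\,\tau(X_t^*X_t).
\]
Summing over $t$ after dividing by $t$, we get
\begin{equation}\label{sign}
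\tau(b)\le r^{-1}\tau(a)<\infty .
\end{equation}

The measures $\nu_a$ and $\nu_b$ of \eqref{measure} are carried by $(0,1]$, and they agree on $(0,1)$. To see this, let $g\ge0$ be continuous with compact support in $(0,1)$. Put $g_1(u)=(g(u)/(1-u))^{1/2}$ and $v=\alpha g_1(a)$. Since $\alpha a=b\alpha$, we have $v^*v=g(a)$ and $vv^*=g(b)$, so $\tau(g(a))=\tau(g(b))$.

Write $n_a(s)=\nu_a((s,1])$ and $n_b(s)=\nu_b((s,1])$. For every $s\in(0,1)$ it follows that
\[
n_a(s)-n_b(s)=\nu_a(\{1\})-\nu_b(\{1\})=\tau(a)-\tau(b).
\]
Denote this number by $\varphi$. By \eqref{sign},
\[
\varphi\ge(1-r^{-1})\tau(a)\ge(1-r^{-1})\,t_0\,n_a(t_0)\ge0 .
\]
Now \eqref{ftau} gives
\[
f(x)\le\sum_{i=0}^{K-1}n_a(t_i)-K\varphi\le d_\tau(y)+2n_a(t_0)-K\varphi .
\]
If $n_a(t_0)=0$, the first inequality shows that $f(x)=0$. Otherwise $K\varphi>2n_a(t_0)$ by the choice of $K$, and the second inequality shows that $f(x)<1$. This proves \eqref{compare}.

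It follows that $kx+w\le ky$ for some nonzero $w\in\Cu(\alg)$: take $w=x$ if $x\ne0$, and $w=y$ otherwise. For $0<s<1$ we have
\[
[(s-a)_+]=[(\alpha^*\alpha-(1-s))_+]=[(\alpha\alpha^*-(1-s))_+]=[(s-b)_+].
\]
We may thus define
\[
c=\sum_{i=1}^K[(t_{i+1}-a)_+]=\sum_{i=1}^K[(t_{i+1}-b)_+].
\]
Each element $(b-t_i)_++(t_{i+1}-b)_+$ is invertible in $M_n(\alg)$, so $Kn[1]\le x+c$. The elements $(a-t_{i+1})_+$ and $(t_{i+1}-a)_+$ of $M_n(\alg)$ are orthogonal, so $y+c\le Kn[1]$. Therefore
\[
kKn[1]+w\le kx+w+kc\le ky+kc\le kKn[1].
\]
By Proposition \ref{known} (iii) this contradicts the stable finiteness of $\alg$.
\end{proof}

Applying the theorem to the reduced $C^*$-algebra, we obtain a characterisation of unimodularity which does not refer to the coproduct.

\begin{tw}\label{finite}
Let $\G$ be a tame compact quantum group such that $C_r(\G)$ is exact. Then $C_r(\G)$ is stably finite if and only if $\G$ is of Kac type. In particular, a discrete quantum group of subexponential growth has a stably finite $C^*$-algebra if and only if it is unimodular.
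\end{tw}

\begin{proof}
If $\G$ is of Kac type, then $h$ is a faithful trace on $C_r(\G)$, which is therefore stably finite. Conversely, suppose that $C_r(\G)$ is stably finite. Theorem \ref{main}, applied to the inclusion $\Pol(\G)\subset C_r(\G)$, gives $\I_\G=0$, so $S^2=\mathrm{id}$.

A quantum group of subexponential growth is tame by Proposition \ref{examples}. It is also coamenable, so its $C^*$-algebra is nuclear and hence exact.
\end{proof}

\section{Quasidiagonality and the quantum Rosenberg conjecture}

We use two known results. If $\hat\G$ is countable and $C_r(\G)$ is quasidiagonal, then $\hat\G$ is amenable (\cite{AS}, Theorem 6.1). A separable nuclear $C^*$-algebra which satisfies the UCT and has a faithful tracial state is quasidiagonal (\cite{TWW}), and even embeds into an AF algebra (\cite{Sch}).

\begin{tw}\label{rosenberg}
Let $\G$ be a tame compact quantum group with countable dual. If $C_r(\G)$ is quasidiagonal, then $\hat\G$ is amenable and unimodular. If $C_r(\G)$ satisfies the UCT, then the following conditions are equivalent:
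\begin{enumerate}
\item[(i)] $\hat\G$ is amenable and unimodular;
\item[(ii)] $C_r(\G)$ embeds into an AF algebra;
\item[(iii)] $C_r(\G)$ is quasidiagonal.
\end{enumerate}
\end{tw}

\begin{proof}
Suppose that $C_r(\G)$ is quasidiagonal. Then $\hat\G$ is amenable, so $C_r(\G)$ is nuclear. Quasidiagonal $C^*$-algebras are stably finite, so $\hat\G$ is unimodular by Theorem \ref{finite}. This proves the first statement, and with it the implication from (iii) to (i).

Under (i) the algebra $C_r(\G)$ is separable and nuclear, and $h$ is a faithful trace on it. So (ii) follows from \cite{Sch}. Finally, subalgebras of AF algebras are quasidiagonal.
\end{proof}

\begin{rem}\label{open}
Tameness is not a consequence of amenability. Let $\Pol(\K)$ be the crossed product of $\Pol(SU(2)^{\mathbb Z})$ by the shift, implemented by a group-like unitary $t$. Then $\K$ is a coamenable matrix quantum group of Kac type. Let $Y=u^{(0)}t$, where $u^{(i)}$ is the fundamental representation of the $i$-th factor. Then $Y^n=u^{(0)}\cdots u^{(n-1)}t^n$, and its entries are coefficients of an irreducible representation of dimension $2^n$. So $g_n(Y)=4^n$.

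The hypothesis was used only to obtain \eqref{selfsim} with $M\kappa\le\frac12$. The proofs therefore apply also to any matrix quantum group with $\I_\G=\I_\G^2$, for which one can take $v=z$ and $x_p=0$. Moreover, exactness and stable finiteness pass to unital subalgebras. Suppose then that $\hat\G$ is amenable and $C_r(\G)$ is stably finite. For every representation $U$ with nontrivial modular matrix we must have $\I_{\G_U}\ne\I_{\G_U}^2$, and the maximal Kac subgroup of $\G_U$ must fail to have subexponential powers. We do not know whether this can happen for a non-unimodular $\hat\G$.
\end{rem}

\end{document}
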